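# Alon–Tarsi extendability beyond $K_4$-minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Choi, Park and Zhu proved that $K_4$-minor-free graphs are $(2,2)$-AT extendable, and characterized their $(2,1)$- and $(2,2,2)$-AT extendability. We extend all three results to $K_5$-minor-free graphs with a boundary, of which $K_4$-minor-free graphs are the case with no interior vertex. In particular, we prove the Alon–Tarsi version of the Postle–Thomas theorem on planar graphs with two lists of size two. Odd wheels appear as a new obstruction, and they separate AT extendability from list extendability.

## 1. Introduction

Graphs are finite and simple, and we use vertices as variables. The graph polynomial $P_G=\prod_{uv\in E(G)}(u-v)$ is defined up to sign. The graph $G$ is *$f$-AT* if $P_G$ has a monomial with nonzero coefficient in which each $v$ has exponent less than $f(v)$. An $f$-AT graph is $f$-choosable [2] and $f$-paintable [12].

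Call $(G,S)$, where $S\subseteq V(G)$, a *pair* if the graph $G^+$ obtained by adding a vertex $\infty$ with neighbourhood $S$ has no $K_5$ minor. This notion of boundary is due to Wood and Linusson [15]. The pair is *planar* if $G^+$ is planar. There are two basic examples.

- $(G,V(G))$ is a pair exactly when $G$ is $K_4$-minor-free.
- A plane graph, together with the vertices of its outer face, is a planar pair.

Let $f_r$ equal $3$ on $S$ and $r$ elsewhere, and let $\mathbf 1_v$ be the indicator function of $v$.

### Previous results

Hutchinson [8] proved that outerplanar graphs are colourable when two vertices have lists of size $2$ and the others have lists of size $3$. Gordinowicz and Twardowski [5] proved the AT version. The strongest extensions we know go in two directions.

- Cho, Choi, Park and Zhu [3] proved the AT version for $K_4$-minor-free graphs. For these graphs they also characterized when the short lists may have sizes $(2,1)$ or $(2,2,2)$.
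- Postle and Thomas [10] proved that a plane graph is $(f_5-\mathbf 1_x-\mathbf 1_y)$-choosable for any two outer vertices $x,y$. In [11] they showed that for sizes $(2,1)$ the only obstructions are *harmonicas*, certain chains of triangles on outer vertices. These are list colouring theorems only.

In the presence of interior vertices, the AT theorems we know concern a precoloured edge (Zhu [16], strengthening Thomassen [13]), a precoloured three-vertex path [6], or a precoloured small clique in a $K_5$-minor-free graph [1].

### New results

A *terminal* is a vertex or an edge of $G[S]$, viewed as a set of vertices. There are two kinds of *step* $K\to L$ between terminals.

- *Triangle step:* $K$ and $L$ partition a triangle of $G[S]$ (an *$S$-triangle*).
- *Wheel step:* $K=\{a\}$ and $L=\{u,u'\}$. Some cycle of $G[S]$ of length at least $5$ (the *rim*) consists of $uu'$ and two paths of odd length, from $a$ to $u$ and from $a$ to $u'$. Some vertex (the *hub*) is adjacent to the whole rim.

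Write $K\leadsto L$ if a sequence of zero or more steps leads from $K$ to $L$, and $K\sim L$ if triangle steps suffice. Thus $\{x\}\sim\{y\}$ means that $x,y$ are connected by a chain of diamonds in $G[S]$, in the sense of [3].

**Theorem 1.** *Let $(G,S)$ be a pair and let $x,y\in S$ be distinct.*

1. *$G$ is $(f_5-\mathbf 1_x-\mathbf 1_y)$-AT.*
2. *$G$ is $(f_5-\mathbf 1_x-2\cdot\mathbf 1_y)$-AT if and only if $\{x\}\not\leadsto\{y\}$.*
3. *If $z\in S\setminus\{x\}$ is adjacent to $y$, then $G$ is $(f_5-\mathbf 1_x-\mathbf 1_y-\mathbf 1_z)$-AT if and only if $\{x\}\not\leadsto\{y,z\}$.*

As in [3], call $\{x,y,z\}$ *feasible in $G[S]$* if $\{x\}\sim\{y\}\sim\{z\}$ fails and some proper $3$-colouring of $G[S]$ uses at most two colours on $x,y,z$.

**Theorem 2.** *Let $(G,S)$ be a pair, let $x,y,z\in S$ be distinct, and put $f=f_6-\mathbf 1_x-\mathbf 1_y-\mathbf 1_z$. The following are equivalent: $G$ is $f$-AT; $G$ is $f$-choosable; $\{x,y,z\}$ is feasible in $G[S]$.*

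When $S=V(G)$ there are no wheel steps, and we recover the three results of [3] described above. For plane graphs, Theorem 1(1) strengthens the theorem of [10] and gives its online version.

Both constants are optimal. The $5$ cannot be lowered, since some planar graphs are not $4$-choosable [14]. For the $6$, let $G$ be a wheel whose rim $S$ has length five, and let $x,u,u'$ be consecutive on the rim. This triple is feasible, but $G$ is not $(f_5-\mathbf 1_x-\mathbf 1_u-\mathbf 1_{u'})$-AT, by Theorem 1(3).

Now add to this wheel a vertex $y\in S$ adjacent to $u$ and $u'$. The result is $(f_5-\mathbf 1_x-2\cdot\mathbf 1_y)$-choosable by [11], since $x$ is in no $S$-triangle. By Theorem 1(2) it is not AT for this function. So the direct AT analogue of [11] is false.

Our vertex and edge terminals are algebraic counterparts of the dictatorships and democracies of [11]. Applying Thomassen's reduction on both sides of a vertex is also an idea from [11]. The proofs rely on two published theorems.

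**Zhu's theorem [16].** *If $e$ is an edge on the outer face of a plane graph $H$, then $P_{H-e}$ has a monomial with nonzero coefficient whose exponents are $0$ on the ends of $e$, at most $2$ on outer vertices, and at most $4$ elsewhere.*

**Wagner's theorem [4, Theorem 7.3.4].** *Every edge-maximal $K_5$-minor-free graph is built from planar graphs and copies of the cubic eight-vertex Wagner graph $V_8$ by repeatedly pasting along cliques of size at most three.*

## 2. Algebraic tools

We work over $\mathbb R$. A polynomial $g$ *kills* $(G,f)$ if $gP_G$ lies in the ideal $(v^{f(v)}:v\in V(G))$. We omit $f$ when it is clear. The killers form an ideal, and $\equiv$ denotes congruence modulo this ideal. The graph is $f$-AT exactly when $1$ does not kill it. We use four rules.

**Monotonicity.** A killer of a subgraph kills the graph. Lowering $f$ preserves killers.

**Shifting.** For $d<f(v)$, the polynomial $v^dg$ kills $(G,f)$ if and only if $g$ kills $(G,f-d\mathbf 1_v)$.

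**Cutting.** Suppose $g$ kills $(G,f)$, and $sy$ is an edge with $d=f(s)<f(y)$. Then $g$ kills $(G-sy,f-d\mathbf 1_y)$. To see this, multiply by $(s^d-y^d)/(s-y)$, discard $s^d$, and shift. We call this *cutting $sy$ at $s$*. For $d=2$ it is essentially the device of [7, 9].

**Elimination.** For $X\subseteq V(G)$, let $P_X$ be the product of the factors of $P_G$ for edges meeting $X$. Expand $gP_X$ in the variables of $X$. Let $I_X(g)$ be the ideal generated by the coefficients of those monomials in which each $v\in X$ has exponent less than $f(v)$. If $g'$ has no variable from $X$, then
$$gg'\text{ kills }G\iff\text{every member of }g'I_X(g)\text{ kills }G-X.$$
The ideal $I_X(g)$ is homogeneous when $g$ is.

Call $X$ *removable* if $1\in I_X(1)$. Equivalently, $P_X$ with the variables outside $X$ set to zero is not in $(v^{f(v)}:v\in X)$. In that case a polynomial with no variable from $X$ kills $G$ if and only if it kills $G-X$. A vertex $v$ of degree less than $f(v)$ is removable. Removability survives deleting edges and raising $f$. If $X$ is removable in $G$ and $Y$ is removable in $G-X$, then $X\cup Y$ is removable in $G$.

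### Triangles and edges

Put $\sigma_K=\sum_{v\in K}v$. An $S$-triangle $abc$ is killed by $a+b+c$, because every monomial of an alternating form of degree four in three variables has an exponent at least $3$. Hence
$$K\sim L\ \Longrightarrow\ \sigma_K\equiv\pm\sigma_L. \tag{1}$$

Next consider the graph consisting of one edge $e=pp'$, with $f=3$. Its homogeneous killers of degree at most two are the scalar multiples of $p^2+pp'+p'^2$. All forms of degree at least four kill it. If $(t_1,t_2,t_3)=(p,p',-p-p')$ and $\{i,j,k\}=\{1,2,3\}$, then
$$t_it_j\equiv t_k^2,\qquad t_i^3\equiv t_1t_2t_3\equiv0,\qquad t_i^2t_j\equiv\pm p^2p'\not\equiv0. \tag{2}$$
In particular $\sigma_e^2\equiv pp'$. The following facts about forms in $p,p'$ follow.

- **(E1)** A product of two nonzero linear forms does not kill $e$, since $p^2+pp'+p'^2$ is irreducible over $\mathbb R$.
- **(E2)** A quadratic form that does not kill $e$ has a multiple congruent to $p^2p'$.
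- **(E3)** For a terminal $L\subseteq e$ and a form $g$, we have $g\sigma_L^2\equiv0$ if and only if $g$ is congruent to a multiple of $\sigma_L$. This holds whenever $\deg g\ge2$.

### Two adjacent vertices of degree three

Let
$$\Psi=(s-t)(s-a)(s-h)(t-b)(t-h),$$
and let $\psi_{ij}$ be its coefficient of $s^it^j$. Then $\psi_{00}=0$, and
$$\begin{aligned}
\psi_{22}&=b-a,&\psi_{21}&=h^2+ah+ab,&\psi_{12}&=-(h^2+bh+ab),\\
\psi_{11}&=h^2(b-a),&\psi_{20}&=-bh(a+h),&\psi_{02}&=ah(b+h),\\
\psi_{10}&=abh^2,&\psi_{01}&=-abh^2.
\end{aligned}$$
Consequently
$$h^3=-h\psi_{12}-\psi_{02}-\psi_{11},\qquad a^2h^2=\psi_{10}-a\psi_{11}. \tag{3}$$

## 3. Structural reductions

A *near-triangulation* is a plane graph bounded by a cycle whose inner faces are all triangles. We always regard it as a pair, with $S$ the vertex set of its outer cycle.

In any wheel step, the hub is outside $S$ and the rim is induced. Indeed, a hub in $S$ would give a $K_5$ minor together with $\infty$ and the rim. A chord of the rim would give five branch sets: its two ends, the interior of one arc, the interior of the other arc together with the hub, and $\infty$.

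**Lemma 3.** *Let $r\in\{5,6\}$, and let $D$ be a cycle of length less than $r$ in a plane graph. If $f\ge r$ strictly inside $D$, then the vertices there form a removable set.*

*Proof.* Take $D$ with its inside, and delete all vertices of $D$ except the ends of one edge $e$. Apply Zhu's theorem. When the variables of $D$ are set to zero, restoring the deleted edges with an end inside $D$ raises each exponent by at most $r-3$. Only outer vertices of the smaller graph are affected, so all exponents stay below $r$. ∎

**Lemma 4.** *For every planar pair $(G,S)$ with $S\neq\emptyset$ there is a near-triangulation $(G^*,S^*)$ with $G\subseteq G^*$ and $S^*\cap V(G)=S$, all of whose steps are steps of $(G,S)$.*

*Proof.* In a drawing of $G^+$, add a cycle through $S$ in the cyclic order of the edges at $\infty$, following those edges closely. Put three new vertices between consecutive members of $S$, and join them to $\infty$. Add further edges to obtain a triangulation. Replace each further edge in turn by a new vertex adjacent to the four vertices of its two faces. Finally delete $\infty$.

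No new $S^*$-triangle arises. A new inner vertex has at most four neighbours in $S^*$, and an old inner vertex gains none. So no new wheel step arises. ∎

**Lemma 5.** *Let $(G,S)$ be a pair, with $f=f_5$ or $f=f_6$.*

*(a) If $e=pp'$ is an edge of $G[S]$, every union of components of $G-\{p,p'\}$ is removable. Hence a polynomial in $p,p'$ kills $G$ if and only if it kills $e$. In particular, $p^2p'$ does not kill $G$.*

*(b) Let $K_1,\dots,K_j$ be terminals, where $j\le3$. Suppose no nonempty set disjoint from them is removable. Then either the pair is planar, or $j=3$ and the following holds. There are vertices $p,p'$ and a partition $D_1,D_2,D_3$ of the other vertices, with no edges between parts, such that $K_i\subseteq D_i\cup\{p,p'\}$ and $(G+pp',S\cup\{p,p'\})$ is a pair.*

*Proof.* Extend $G^+$ to an edge-maximal $K_5$-minor-free graph $M$ on the same vertices. Give the neighbours of $\infty$ in $M$ the value $3$, and the other vertices the value $5$. We first prove:

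$(*)$ *Let $M'$ be an induced subgraph of $M$, and $Q$ a clique of $M'$ with $|Q|\le3$ and $\infty\notin V(M')\setminus Q$. Then $V(M')\setminus Q$ is removable in $M'-\infty$.*

By Wagner's theorem, $M'$ is planar, or subcubic, or obtained by pasting smaller graphs $M_1\supseteq Q$ and $M_2$ along a clique $Q'$ of size at most three. In the last case, remove $V(M_2)\setminus Q'$ and then $V(M_1)\setminus Q$, by induction. In the subcubic case every vertex of $M'-\infty$ has degree less than its value.

In the planar case, treat the components of $M'-Q$ separately, and enlarge $Q$ to a triangle using new vertices if necessary. Then $Q$ bounds a face. Choose $o\in Q$, with $o=\infty$ if possible. Draw $M'-o$ with the neighbours of $o$ on the outer face, and apply Zhu's theorem to the edge $Q-o$. If $o\ne\infty$, restoring its edges raises some exponents from at most $2$ to at most $3$. This proves $(*)$.

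Part (a) follows with $Q=\{\infty,p,p'\}$.

For (b), let $Q$ be a clique of $M$ of size at most three. By $(*)$, a component of $M-Q$ avoiding $\infty$ is removable. It therefore meets a terminal, and so contains a neighbour of $\infty$. Hence every pasting clique contains $\infty$; we may assume that each of them separates $M$.

If a copy of $V_8$ is used, it thus contains $\infty$. A vertex of this copy that is neither $\infty$ nor adjacent to $\infty$ lies in no pasting clique. It has degree three in $M$ and lies outside $S$, so it is removable, a contradiction.

So if $M$ is nonplanar, some pasting produces a nonplanar graph from two planar ones. Its clique $Q$ must be a triangle that separates one of the two. Then $Q=\{\infty,p,p'\}$, and $M-Q$ has at least three components. Each component meets a terminal, and each terminal meets at most one component. This gives (b). ∎

## 4. Two terminals

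In this section each pair carries its own function $f_5$, unless we say otherwise. A *terminal form* is a nonzero linear form whose support is a terminal. For an edge $e$ of $G[S]$, put $T_e(g)=I_{V(G)\setminus e}(g)$.

**Proposition 6.** *Let $(G,S)$ be a pair, and let $\ell$ be a terminal form with support $K$.*

*(a) If $L$ is a terminal and $\ell\sigma_L^2$ kills $G$, then $\ell$ is a multiple of $\sigma_K$ and $K\leadsto L$.*

*(b) If $e=pp'$ is an edge of $G[S]$, then $\ell p^2$ and $\ell p'^2$ do not both kill $G$. Equivalently, $T_e(\ell)$ contains a nonzero linear form.*

*(c) The product of $\ell$ and a terminal form does not kill $G$.*

*Proof.* The equivalence in (b) follows from (E3). By Lemmas 5(b) and 4, it suffices to treat near-triangulations. There every terminal lies in an edge of $G[S]$, so (b) and (E1) imply (c). We prove (a) and (b) for near-triangulations by induction on $|V(G)|$. Let $C$ be the outer cycle.

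By Lemma 3, we may assume that no triangle has a vertex inside it. Suppose $G$ is a triangle. By (1), Lemma 5(a) and (E3), $\ell\sigma_L^2$ kills $G$ exactly when $\ell$ is in the span of $\sigma_L$ and $\sigma_{V(G)\setminus L}$. Both statements follow.

**Chords.** Suppose a chord $e'$ splits $G$ into $G_1$ and $G_2$, where $G_1$ contains $L$ (for (a)) or $e$ (for (b)). If $K\subseteq V(G_1)$, remove the other side by Lemma 5(a) and use induction. Otherwise, the ideal $T=T_{e'}(\ell)$, computed in $G_2$, contains a nonzero linear form by induction. Applying (b) in $G_1$ to this form gives (b) in $G$.

For (a), $m\sigma_L^2$ kills $G_1$ for every nonzero linear $m\in T$. By induction each such $m$ is a multiple of some $\sigma_M$ with $M\subseteq e'$ and $M\leadsto L$. A real vector space contained in three lines has dimension at most one. So the linear part of $T$ is a single line $\mathbb R\sigma_M$, and $1\notin T$. By (E3), $\ell\sigma_M^2$ kills $G_2$. Induction shows that $\ell$ is a multiple of $\sigma_K$ and $K\leadsto M\leadsto L$.

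**The chordless case.** Now $C$ is chordless and $|C|\ge4$. Suppose $\ell\sigma_L^2$ kills $G$ and $\ell$ is not a multiple of $\sigma_L$. We show that $K\to L$ is a wheel step, which proves both (a) and (b).

If $L=\{v\}$, subtract a multiple of $v$ from $\ell$, so that $v\notin K$. If $L$ is an edge, then $K\not\subseteq L$ by Lemma 5(a) and (E3).

**Claim 1.** *Let $s\in L$ have neighbours $a,b$ on $C$. Every common neighbour $t\ne s$ of $a$ and $b$ is adjacent to $s$. In particular, $|C|\ge5$.*

Otherwise $satb$ is an induced $4$-cycle. Remove its inside by Lemma 3, so that $s$ has degree two. Deleting $s$ and adding $ab$ gives a smaller near-triangulation $G_1$.

Suppose $s\notin K$. If $L=\{s\}$, then $I_{\{s\}}(s^2)$ contains $ab$. If $L=\{s,b\}$, then $I_{\{s\}}(sb)$ contains $b(a+b)$ and $ab^2$. In both cases the ideal contains $a^2b$ and $ab^2$. Up to sign and modulo cubes, these are $a^2(a-b)$ and $b^2(a-b)$. So $\ell a^2$ and $\ell b^2$ kill $G_1$, contrary to (b).

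If $s\in K$, we may take $L=\{s,b\}$ and $\ell=\alpha s+a$. The coefficient of $s$ in $\ell sb(s-a)(s-b)$ is $a^2b^2$. So $a^2b$ kills $G_1$, contrary to Lemma 5(a). This proves the claim.

### Case A: $L=\{v\}$

We derive a contradiction. Let $w,u,v,\bar u,\bar w$ be consecutive on $C$. We may assume $u\notin K$.

Cut $vu$ at $v$, using $v^2$ to shift $f(v)$ to $1$. Now $f(u)=2$. Cut at $u$ all edges to inner vertices, and remove $u$, which has degree one. Thus $\ell v^2$ kills the near-triangulation $G-u$. By induction, we may take $\ell=\sigma_K$, and $K\leadsto\{v\}$ in $G-u$.

The last step is a triangle step. The only outer neighbours of $v$ in $G-u$ are $\bar u$ and the common neighbour $y$ of $u$ and $v$. Hence $N_G(v)=\{u,y,\bar u\}$. By Claim 1, $v$ and $y$ are the only common neighbours of $u$ and $\bar u$.

We also have $\bar u\notin K$. Lemma 5(a) excludes $K=\{\bar u\}$. If $K=\{\bar u,\bar w\}$, the first step must use the triangle $\bar u\bar wy$. Then $yv^2$ kills $G-u$ by (1), again contrary to Lemma 5(a). So the two sides of $v$ are symmetric.

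A shortest sequence of steps from $K$ to $\{v\}$ in $G-\bar u$ ends with
$$\{a\}\to\{u,y\}\to\{v\},\qquad a\ne v.$$
The outer neighbours of $u$ in $G-\bar u$ are $v,y,w$. So there are two possibilities.

- The step from $\{a\}$ is a triangle step, $a=w$, and $N_G(u)=\{v,y,w\}$.
- It is a wheel step whose rim contains $yuw$, and $N_G(u)=\{v,y,h,w\}$, where $h$ is the hub.

The same alternatives hold for $\bar u$.

*Suppose one of $u,\bar u$ has degree four, say $u$.* Let $c$ follow $y,u,w$ on the rim. The rim is induced and has length at least five, so $c$ is neither $y$ nor adjacent to $y$. The inner neighbours of $\bar u$ in $G$ are $y$ and possibly one neighbour of $y$. Hence $c\in C$ and $N_G(w)=\{u,h,c\}$. No step of $G-\bar u$ leaves $\{w,c\}$, since $h$ is an inner vertex there. So either $K=\{w\}$ or $w\notin K$.

In $G$, cut $vu$ at $v$ and eliminate $\{u,w\}$, using (3) with $(s,t,a,b)=(u,w,y,c)$.

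- If $K=\{w\}$, then $f(u)=f(w)=2$ after shifting, and we obtain $y^2h^2$. So $v^2$ kills the near-triangulation $G-u-w$, contrary to Lemma 5(a).
- If $w\notin K$, we obtain $h^3$. Since $v^2(v-h)=-v^2h$ modulo $v^3$, it follows that $\ell v^2$ kills the near-triangulation $G-u-w+vh$, in which $h$ is outer and $y$ is inner. By induction $v$ lies in an $S$-triangle there. So $h$ is adjacent to $\bar u$ as well as to $u$, a contradiction.

*Suppose $u$ and $\bar u$ both have degree three.* By symmetry assume $K\ne\{w\}$. The shortest sequence above enters $\{w\}$ through a triangle other than $wuy$. This must be $wyc$, where $c$ follows $u,w$ on $C$. So $N_G(w)=\{u,y,c\}$. Moreover $K\ne\{w,c\}$, as otherwise $yv^2$ would kill $G-\bar u$.

Eliminating $\{u,w\}$ by $\psi_{22}$ shows that $\ell v^2$ kills $G-u-w+vc$. By induction $c$ is adjacent to $\bar u$, so $|C|=5$ and $K=\{c\}$. This contradicts Lemma 5(a) for the new edge $vc$.

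### Case B: $L=\{u,u'\}$

Let $w,u,u',w'$ be consecutive on $C$, and let $z$ be the common neighbour of $u,u'$. Then $G'=G-u-u'$ is a near-triangulation.

Write $\ell=\alpha u+\alpha'u'+m$, where $m$ is a terminal form of $G'$ with support $K'$. At most one of $\alpha,\alpha'$ is nonzero. Scale so that $m=w$ if $\alpha\ne0$, and $m=w'$ if $\alpha'\ne0$. Put $\beta=1-\alpha'$ and $\gamma=1-\alpha$.

Since $\ell uu'$ kills $G$, shift $f(u)$ and $f(u')$ to $2$. Cut at $u,u'$ all edges to inner vertices other than $z$. The remaining edges at $u,u'$ contribute $\Psi$ with $(s,t,a,b,h)=(u,u',w,w',z)$. Modulo $u^2$ and $u'^2$,
$$\ell\Psi=z^2m\,\big[\,ww'(u-u')-(\beta w-\gamma w')uu'\,\big]. \tag{4}$$
Therefore
$$mww'\quad\text{and}\quad m(\beta w-\gamma w')\quad\text{kill }G'. \tag{5}$$
If $\gamma=0$, then $w^2$ kills $G'$, which is impossible. Likewise $\beta\ne0$. Hence $mw^2$ and $mw'^2$ also kill $G'$.

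**Claim 2.** *The vertices $u$ and $u'$ have degree three in $G$.*

By symmetry we consider $u$. If $w\notin K'$, induction gives $K'\leadsto\{w\}$ in $G'$. If $w\in K'$, then $m$ is a multiple of $w$ by Lemma 5(a) and (E3). In that case (5) and induction give $\{w'\}\leadsto\{w\}$. Either way, $w$ lies in an $S$-triangle of $G'$.

By Claim 1, the only outer neighbours of $w$ in $G'$ are its neighbour $c\neq u$ on $C$ and the common neighbour $y$ of $w$ and $u$. So $N_{G'}(w)=\{y,c\}$. We must show that $y=z$.

Suppose not. Repeat the derivation of (5) without cutting $uy$, so that (4) is multiplied by $u-y$. We find that
$$myww'\quad\text{and}\quad mg,\qquad\text{where }g=y(\beta w-\gamma w')-ww',$$
kill $G'$ when $f(y)$ is raised to $5$.

If $m$ is a multiple of $w$, eliminating $w$ from the first polynomial gives $y^2cw'$. So $cw'$ kills the near-triangulation $G'-w$, contrary to (c).

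Otherwise $w\notin K'$ and $\gamma=1$. The coefficient of $w$ in $g(w-y)(w-c)$ is $y^2(\beta c+w')$. So $m(\beta c+w')$ kills $G'-w$. Eliminating $w$ from the second polynomial in (5) shows that $m(\beta y+\beta c+w')$ also kills $G'-w$. Hence $my$ does, contrary to (c). This proves the claim.

The outer cycle of $G'$ now consists of $z$ and the path $R=C-u-u'$. Let $b_0=w,b_1,\dots,b_n=w'$ be the neighbours of $z$ along $R$. The edges $zb_i$ divide $G'$ into near-triangulations $H_1,\dots,H_n$ with chordless outer cycles.

**Claim 3.** *Every $H_i$ is a triangle.*

Otherwise, let $H_i$ and $H_j$ be the first and last that are not. If $K'$ lies in neither of the subpaths $b_iRw'$ and $wRb_{j-1}$, then $i=j$ and $K'$ contains a vertex strictly between $b_{i-1}$ and $b_i$. Call this the *middle case*. In any other case we may assume, by symmetry, that $K'$ lies in $b_iRw'$.

By (1), $w\equiv\pm\sigma_M$, where $M$ is $\{b_{i-1}\}$ or $\{z,b_{i-1}\}$. Remove $b_0,\dots,b_{i-2}$ in order. Then $m\sigma_M^2$ and $m(\pm\beta\sigma_M-\gamma w')$ kill $G''=H_i\cup\dots\cup H_n$.

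By induction $K'\leadsto M$ in $G''$, and $K'\ne M$. Since $b_{i-1}$ lies in no $S$-triangle of $G''$, the last step is a wheel step. Thus $M=\{z,b_{i-1}\}$. The rim is induced, so it is the outer cycle of $H_i$. Hence $H_i$ is a wheel with an odd rim.

In the middle case, also remove the triangles at the other end. Then $K'$ leads within $H_i$ to both $\{z,b_{i-1}\}$ and $\{z,b_i\}$, each time by a single wheel step. These steps require opposite parities for the subpath of $R$ from $K'$ to $b_{i-1}$, a contradiction.

In the other case, let $X$ consist of the hub $h$ and the vertices of $R$ strictly between $a=b_{i-1}$ and $b=b_i$. The number of the latter is even and positive. Use $\psi_{22}$ repeatedly to reduce it to two, and then take $\psi_{21}$. The coefficient of $h^4$ in
$$(h^2+ah+ab)(h-a)(h-b)(h-z)$$
is $-(b+z)$. So $b+z\in I_X(1)$, and $m(b+z)\big(\pm\beta(a+z)-\gamma w'\big)$ kills $G''-X$.

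In $G''-X$ the vertex $a$ is adjacent only to $z$. Taking the coefficient of $a^2$ shows that $m(b+z)$ kills $G''-X-a$. This graph is a near-triangulation or an edge, contrary to (c) or (E1). This proves the claim.

Thus $G$ is a wheel. In $G'$ we have $b_i\equiv w$ for even $i$, and $b_i\equiv-z-w$ for odd $i$. Since $mw^2$ kills $G'$, Lemma 5(a) for $zw$ shows that $m$ is a multiple of some $b_k$ with $k$ even. Similarly $n-k$ is even. So $w\equiv b_k\equiv w'$, and by (5), $(\beta-\gamma)w^2$ kills $G'$. Hence $\alpha=\alpha'=0$. Therefore $K=\{b_k\}$, and $K\to L$ is a wheel step. ∎

**Proposition 7.** *If $K\leadsto L$ in a pair $(G,S)$, then $\sigma_K\sigma_L^2$ kills $G$.*

*Proof.* Use induction on the number of steps. With no steps, use $\sigma_L^3\equiv0$. If the first step is a triangle step, use (1).

Otherwise the first step is $\{a\}\to e=\{u,u'\}$, with wheel $W$, and $\sigma_e\sigma_L^2$ kills $G$. In the fan $W-u-u'$, with $f=3$ and the notation of Case B, we have $w\equiv a\equiv w'$. So (4) with $\ell=m=a$ shows that $auu'$ kills $W$. By (E3), every member of $T_e(a)$, computed in $W$, is a multiple of $\sigma_e$ modulo the killers of $e$.

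Let $D$ be the component of $G-u-u'$ containing the fan. If $L$ avoids $D$, then $\sigma_e\sigma_L^2$ kills $G-D$ by Lemma 5(a). By elimination, $a\sigma_L^2$ kills $W\cup(G-D)$, and hence $G$.

If $L$ meets $D$, then $\sigma_e\sigma_L^2$ kills $G[D\cup e]$. By Proposition 6, some step leaves $e$ in this graph. So there is an $S$-triangle $uu't$ with $t\in D$. The set $B=V(W)\setminus\{u,u',t\}$ is connected, and contains the hub and a vertex of $S$. Take a shortest path in $D$ from $t$ to $B$, without its last vertex. This path, $B$, $u$, $u'$ and $\infty$ form a $K_5$ minor, a contradiction. ∎

**Proof of Theorem 1.** By shifting, the three parts ask whether $xy$, $xy^2$ and $xyz\equiv x\sigma_{\{y,z\}}^2$ kill $(G,f_5)$. Apply Propositions 6 and 7. ∎

## 5. Three terminals

In this section each pair carries $f_6$. Parts (b) and (c) of Proposition 6 remain true by monotonicity.

**Lemma 8.** *Let $G$ be a near-triangulation with chordless outer cycle $C$. Let $K$ be a terminal, let $c\in V(C)\setminus K$ have a neighbour in $K$, and put $X=K\cup\{c\}$. Suppose $|C|\ge|X|+2$. If $g$ is a polynomial in the vertices of $C-X$ and $\sigma_Kg$ kills $G$, then $g$ kills some planar pair $(G_0,S_0)$ with $C-X\subseteq G_0[S_0]$.*

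*Proof.* Choose $G$ with the fewest vertices, subject to having chordless outer cycle $C$ and being killed by $\sigma_Kg$. By Lemma 3, every triangle bounds a face. It suffices to show that $g$ kills $G-X$ after the value of each inner neighbour of $X$ is lowered by at most $3$. Those neighbours lie on the outer face of $G-X$, so they can be put into $S_0$.

Suppose $K=\{s\}$. Shift $f(s)$ to $2$, and let $h$ be the common neighbour of $s$ and $c$. Cut at $s,c$ all edges to other inner vertices. Eliminating $X$ gives $h^3$ by (3), as required.

Now let $K=\{u,w\}$, with $y,u,w,c,c'$ consecutive on $C$. First suppose no inner vertex is adjacent to both $u$ and $c$. Since $u\sigma_K\equiv-w^2$, we may shift $f(w)$ to $1$. Cut at $w$ all its edges, so that $f(u)=f(c)=2$. Cut at $u,c$ all edges to inner vertices, and remove $X$. Each inner vertex loses at most $3$.

Otherwise let $h$ be an inner common neighbour of $u,c$. It is adjacent to $w$: if not, removing the inside of $uwch$ and adding $wh$ contradicts minimality. So $N(w)=\{u,h,c\}$, and $h$ is unique. Cut at $u,c$ all edges to other inner vertices.

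Take $(s,t,a,b)=(u,w,y,c)$. The coefficients of $u^2w^2$ and $u^2w$ in $(u+w)\Psi$ are $h(y-c)$ and $-yh(c+h)$. Multiply by $(c-h)(c-c')$ and eliminate $c$. Up to sign, we obtain
$$h(y+h+c'),\qquad h(yh+yc'+hc'),\qquad hyc'.$$
Then $h^3$ equals $h$ times the first, minus the second, plus the third. ∎

We record a consequence for a near-triangulation with chordless outer cycle $C$, where $|C|\ge4$.

$(\dagger)$ *Let $e=pp'$ be an edge of $C$, and let $K\not\subseteq e$ be a terminal. If $\sigma_Kp^2p'$ kills $G$, then $|C|=4$ and $K=V(C)\setminus e$.*

Indeed, quartic forms in $p,p'$ kill $e$, so we may replace $K$ by $K\setminus e$. Outside the stated exception, this terminal has a neighbour $c$ on $C$ that lies neither in it nor in $e$. Lemma 8 then contradicts Lemma 5(a).

**Lemma 9.** *Let $(G,S)$ be a pair, $K$ a terminal, and $e=pp'$ an edge of $G[S]$. Suppose there is no terminal $L\subseteq e$ with $K\sim L$. Then $p,p'\in T_e(\sigma_K)$. Equivalently, $\sigma_Kq$ does not kill $G$ for any quadratic form $q(p,p')$ that does not kill $e$.*

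*Proof.* The first statement implies the second by (E2). If the first fails, the linear part of $T_e(\sigma_K)$ lies in a line $\mathbb Rm$. Modulo the killers of $e$, quadratic forms have dimension two and cubic forms have dimension one. So $mq\equiv0$ for some quadratic $q\not\equiv0$, and $\sigma_Kq$ kills $G$. This proves the equivalence.

By Lemmas 5(b) and 4, it suffices to prove the second statement for near-triangulations. We use induction. Suppose $\sigma_Kq$ kills $G$. The hypothesis on $K$ shows that the outer cycle $C$ is not a triangle.

If $C$ is chordless, then (E2) and $(\dagger)$ give $C=pp'u'u$ and $K=\{u,u'\}$. Remove the inside of $C$. The coefficients of $u^2u'$ and $uu'^2$ in $(u^2-u'^2)(u-p)(u'-p')$ are $-p$ and $p'$. So the first statement holds, a contradiction.

Now let a chord $e'=ss'$ split $G$ into $G_1\supseteq e$ and $G_2$. If $K\sim K'$ for some terminal $K'$ of $G_1$, use (1), Lemma 5(a) and induction in $G_1$. Otherwise, induction in $G_2$ shows that $sq$ and $s'q$ kill $G_1$. Induction in $G_1$ gives $\{s\}\sim L$ and $\{s'\}\sim L'$ with $L,L'\subseteq e$. Here $L\ne L'$, because $s\pm s'$ does not kill $G_1$. So $pq$ and $p'q$ kill $G_1$, contrary to (E2) and Lemma 5(a). ∎

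Call terminals $K_1,K_2,K_3$ *tied* if there are terminals $L_i\sim K_i$ that are either all equal, or are the three distinct terminals contained in one edge. Write $\sigma_i=\sigma_{K_i}$.

**Proposition 10.** *If $\sigma_1\sigma_2\sigma_3$ kills a pair $(G,S)$, then $K_1,K_2,K_3$ are tied.*

*Proof.* By (1), (2) and Lemma 5(a), it is enough to find terminals $L_i\sim K_i$ that all lie in one edge of $G[S]$.

**Near-triangulations.** Use induction, with outer cycle $C$. The case $|C|=3$ is immediate.

Suppose $e=pp'$ is a chord. One side $G_1$ contains two of the terminals, say $K_2$ and $K_3$. If $K_1\sim K'$ for a terminal $K'$ of $G_1$, remove the other side and use induction. Otherwise, by Lemma 9, both $p\sigma_2\sigma_3$ and $p'\sigma_2\sigma_3$ kill $G_1$. By induction $\{p\},K_2,K_3$ are tied, so $\sigma_2\sigma_3\equiv\pm p^2$ by (1) and (2). Then $p^2p'$ kills $G_1$, a contradiction.

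Now let $C$ be chordless, with $|C|\ge4$. If two of the terminals lie in a common edge, we are done by (E1) and Lemma 9. Assume that no two do. We derive a contradiction.

If two terminals intersect, we may write $K_1=\{p_1,p_2\}$ and $K_2=\{p_2,p_3\}$. Then
$$p_1\sigma_1\sigma_2\equiv-p_2^2p_3,\qquad p_3\sigma_1\sigma_2\equiv-p_2^2p_1.$$
By $(\dagger)$, $K_3$ is the complement in $V(C)$ of both $K_1$ and $K_2$, which is impossible. So the terminals are disjoint.

If they do not cover $V(C)$, apply Lemma 8 to a terminal with an uncovered neighbour on $C$. This contradicts Proposition 6(c).

So they partition $V(C)$, and at most one of them is a single vertex. Write $C=p_1\cdots p_n$ with $n\in\{5,6\}$, where $K_1=\{p_1,p_2\}$, $K_2=\{p_3,p_4\}$, and $K_3$ is the rest. Multiplying around the cycle, and using $a(a+b)(a-b)=-ab^2$ modulo $a^3$, gives, modulo cubes,
$$p_1\sigma_1\sigma_2\sigma_3P_C=
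\begin{cases}\pm p_1^2p_2^2p_3p_4^2p_5^2&(n=5),\\ \pm p_1^2p_2^2p_3p_4^2p_5p_6^2&(n=6).\end{cases}$$
Hence $\sigma_1\sigma_2\sigma_3\sum_ip_i$ does not kill $C$. It remains to show that $\sum_ip_i\in I_Y(1)$, where $Y$ is the set of inner vertices.

If $n=5$, then $Y$ is removable by Lemma 3. If $n=6$ and no inner vertex is adjacent to all of $p_1,\dots,p_4$, the proof of Lemma 3 applies with $e=p_5p_6$. Otherwise, let $h$ be such a vertex. Its edges to $p_1,\dots,p_4$ divide the disc into regions bounded by cycles of length at most five, so $Y\setminus\{h\}$ is removable. Then either $h$ has degree at most five and is removable, or the coefficient of $h^5$ gives $\sum_ip_i$.

**General pairs.** Delete removable sets disjoint from the terminals, and apply Lemma 5(b). Lemma 4 settles the planar case. In particular, the proposition holds whenever two of the terminals are equal.

In the remaining case, put $G_i=G[D_i\cup\{p,p'\}]$. Apply Proposition 6(b) to $G_i+pp'$, with $p,p'$ added to $S$. It gives a nonzero linear form $m_i(p,p')\in I_{D_i}(\sigma_i)$. By elimination, $\sigma_im_jm_k$ kills $G_i$ whenever $\{i,j,k\}=\{1,2,3\}$, and $m_1m_2m_3$ kills $G[\{p,p'\}]$.

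If $pp'$ is an edge of $G[S]$, then (E1) and Lemma 9 give $K_i\sim L_i\subseteq\{p,p'\}$ for each $i$, and we are done.

Otherwise we claim that, after possibly exchanging $p$ and $p'$, we have $p\in S$ and every $m_i$ is a multiple of $p$.

- If $p,p'\in S$ are nonadjacent, then $m_1m_2m_3=\lambda p^3+\mu p'^3$. This splits over $\mathbb R$ only if $\lambda\mu=0$.
- If $p'\notin S$, then $m_1m_2m_3(p-p')$ has degree four and lies in $(p^{f(p)},p'^6)$. So $p\in S$ and $p^3$ divides $m_1m_2m_3$.

Thus $\sigma_ip^2$ kills $G_i$, so $K_i,\{p\},\{p\}$ are tied. By (1) and Lemma 5(a), distinct terminals in one edge are never related by $\sim$. Hence $K_i\sim\{p\}$ for each $i$. ∎

**Proof of Theorem 2.** An $f$-AT graph is $f$-choosable.

Suppose $G$ is $f$-choosable. We argue as in [3]. Give the list $\{1,2,3\}$ to each vertex of $S\setminus\{x,y,z\}$. Giving $x,y,z$ the list $\{1,2\}$ yields a $3$-colouring of $G[S]$ with at most two colours on them. Giving them $\{1,2\},\{1,3\},\{2,3\}$ yields one in which they do not all have the same colour, so $\{x\}\sim\{y\}\sim\{z\}$ fails. Thus the triple is feasible.

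Finally, suppose $G$ is not $f$-AT. Then $xyz$ kills $(G,f_6)$, so $\{x\},\{y\},\{z\}$ are tied. If the $L_i$ are equal, then $\{x\}\sim\{y\}\sim\{z\}$. Otherwise take any proper $3$-colouring of $G[S]$, and give each edge the colour missing from its ends. Triangle steps preserve colour, and the three terminals in an edge have different colours. So $x,y,z$ receive three colours. In both cases the triple is not feasible. ∎

We leave open the characterization, with $f_5$ in place of $f_6$, for three pairwise nonadjacent vertices.

## References

1. T. Abe, S.-J. Kim, K. Ozeki, The Alon–Tarsi number of $K_5$-minor-free graphs, *Discrete Math.* 345 (2022), 112764.
2. N. Alon, M. Tarsi, Colorings and orientations of graphs, *Combinatorica* 12 (1992), 125–134.
3. E.-K. Cho, I. Choi, B. Park, X. Zhu, On Alon–Tarsi orientations of sparse graphs, arXiv:2509.00657.
4. R. Diestel, *Graph Theory*, 5th ed., Springer, 2017.
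5. P. Gordinowicz, P. Twardowski, The polynomial method for list-colouring extendability of outerplanar graphs, *Ars Math. Contemp.* 21 (2021), #P2.08.
6. P. Gordinowicz, P. Twardowski, The polynomial method for 3-path extendability of list colourings of planar graphs, arXiv:2305.15509.
7. Y. Gu, X. Zhu, The Alon–Tarsi number of planar graphs – a simple proof, arXiv:2203.16308.
8. J. P. Hutchinson, On list-coloring extendable outerplanar graphs, *Ars Math. Contemp.* 5 (2012), 175–188.
9. J. Kozik, B. Podkanowicz, Schnyder woods and Alon–Tarsi number of planar graphs, *Electron. J. Combin.* 31(1) (2024), #P1.59.
10. L. Postle, R. Thomas, Five-list-coloring graphs on surfaces I. Two lists of size two in planar graphs, arXiv:1402.1813.
11. L. Postle, R. Thomas, Five-list-coloring graphs on surfaces III. One list of size one and one list of size two, arXiv:1608.05759.
12. U. Schauz, A paintability version of the Combinatorial Nullstellensatz, and list colorings of $k$-partite $k$-uniform hypergraphs, *Electron. J. Combin.* 17 (2010), #R176.
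13. C. Thomassen, Every planar graph is 5-choosable, *J. Combin. Theory Ser. B* 62 (1994), 180–181.
14. M. Voigt, List colourings of planar graphs, *Discrete Math.* 120 (1993), 215–219.
15. D. R. Wood, S. Linusson, Thomassen's choosability argument revisited, arXiv:1005.5194.
16. X. Zhu, The Alon–Tarsi number of planar graphs, *J. Combin. Theory Ser. B* 134 (2019), 354–358; arXiv:1711.10817.
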